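\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\as}{\alpha^\star}

\title{The longest query path in random greedy matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the greedy matching of an $n$-vertex graph whose edges are examined in
random order. The recursion depth of the local algorithm for this matching, which
is also the running time of Hoepman's distributed protocol, is known to be
$O(\log n)$. We find the sharp constant. On every graph the expected depth is at
most $\as\log n+5$, where $\as\approx3.5911$ is given by $\as(\log\as-1)=1$, and
the complete graph attains this bound up to $O(\log\log n)$. We also show that the
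expected number of calls made from a random vertex is exactly the average degree,
which removes a factor $\log n$ from a bound of Behnezhad.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and give its edges independent exponential
weights $T_e$ of mean $1$. We think of $T_e$ as the time at which $e$
\emph{rings}. At first all vertices are \emph{free}. If both ends of an edge are
free when it rings, the edge is added to the matching and its ends cease to be
free. The result is the \emph{random greedy matching} of $G$. We write $\tau(v)$
for the time at which $v$ is matched, with $\tau(v)=\infty$ if this never happens.

Throughout, a path is a sequence of distinct vertices in which consecutive vertices
are adjacent, and its length is its number of edges. A path $(x_0,\dots,x_k)$ with
$k\ge1$ and weights $t_i=T_{x_{i-1}x_i}$ is a \emph{query path} if
\begin{equation}\label{eq:query}
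t_1<t_2<\dots<t_k\qquad\text{and}\qquad t_i\le\tau(x_i)\quad\text{for }1\le i\le k.
\end{equation}
Let $Q_k(G)$ be the number of query paths of length $k$, and let the \emph{depth}
$D(G)$ be the greatest length of a query path (zero if $G$ has no edges). Both
depend on the weights only through their order, which is uniformly random.

Query paths describe two standard ways of computing the matching. The first is the
recursive local algorithm of Nguyen and Onak \cite{NO} and Yoshida, Yamamoto and
Ito \cite{YYI}, in the form given by Behnezhad \cite{Beh}. Its call stacks are the
query paths, so $D(G)$ is its recursion depth. The second is the distributed
protocol of Hoepman \cite{Hoe}, which underlies the parallel algorithm of Manne and
Bisseling \cite{MB}. It stops after exactly $D(G)$ rounds. We verify both facts in
Lemma~\ref{lem:alg}.

The depth of random greedy algorithms has been studied by several authors.
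Blelloch, Fineman and Shun \cite{BFS} proved that the parallel greedy algorithms
for independent sets and matchings need $O(\log^2n)$ phases on graphs with $n$
vertices. Fischer and Noever \cite{FN} improved this to $O(\log n)$, and Behnezhad
\cite{Beh} deduced that $D(G)=O(\log n)$ with high probability. Recently Mitrovi\'c
and Sheu \cite{MS} proved the corresponding bound for the recursion depth of the
independent set algorithm, and showed that its order is best possible. These
results leave open the leading constant, and the question of which graphs are the
slowest. We settle both questions for $D(G)$. Logarithms are natural, and
$\as\approx3.5911$ is the root of $\alpha(\log\alpha-1)=1$.

\begin{thm}\label{thm:main}
For every graph $G$ with $n$ vertices and every $x\ge0$,
\[
\Pp\{D(G)\ge\as\log n+4+x\}\le(\as)^{-x},\qquad\text{and so}\qquad
\E D(G)\le\as\log n+5 .
\]
Furthermore, there is a constant $C$ such that, for all large $n$,
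\[
\Pp\{D(K_n)\ge\as\log n-C\log\log n\}\ge1-\frac{C}{\log n}.
\]
In particular, the maximum of $\E D(G)$ over graphs with $n$ vertices is
$\as\log n+O(\log\log n)$.
\end{thm}

There is a sharp answer at every polynomial density, and random graphs are the
worst case. For $1<d\le n$, let $\alpha=\alpha(n,d)\ge\as$ and $\kappa=\kappa(n,d)$
be defined by
\begin{equation}\label{eq:kappa}
\alpha(\log\alpha-1)=\frac{\log n}{\log d},\qquad \kappa=\alpha\log d .
\end{equation}

\begin{thm}\label{thm:degree}
For every $\epsilon>0$ there is $C$ such that the following holds for all large $n$
and all $d\in[n^\epsilon,n]$. The maximum of $\E D(G)$ over graphs with $n$
vertices and maximum degree at most $d$ lies between $\kappa-C\log\log n$ and
$\kappa+C$. The binomial random graph $G=G(n,d/n)$ satisfies
$|D(G)-\kappa|\le C\log\log n$ with probability at least $1-C/\log n$.
\end{thm}

Behnezhad \cite{Beh} used his bound on the depth to show that the local algorithm,
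started from a uniformly random vertex, makes $O(\bar d\log n)$ calls in
expectation, where $\bar d$ is the average degree. He also gave an example in which
it makes $\Omega(\bar d)$ calls. On the way to Theorem~\ref{thm:main} we close this
gap.

\begin{thm}\label{thm:average}
In every graph, the expected number of query paths that begin with a given oriented
edge is exactly $1$. Hence the local algorithm, started from a uniformly random
vertex, makes exactly $\bar d$ calls in expectation.
\end{thm}

Theorem~\ref{thm:average} is an adaptation to matchings of the martingale argument
that Dalirrooyfard, Makarychev and Mitrovi\'c \cite{DMM} gave for independent sets.
The main new step is the upper bound in Theorem~\ref{thm:main}, which has to lose
only a constant factor on graphs that may be very irregular. For this we weight
each unfinished query path by a generating function of all its possible
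continuations. The lower bound uses the second moment method. Like Addario-Berry,
Broutin and Lugosi \cite{ABL}, who found the same constant $\as$ for minimum-weight
paths in $K_n$, we count only ``legal'' paths, whose weights do not fluctuate too
much, and we sort pairs of paths by the number of pieces they share.
Section~\ref{sec:concl} gives a bound in terms of the number of edges and says what
remains open.

\section{Pending paths and the upper bound}

We start with a simple observation. For every edge $xy$,
\begin{equation}\label{eq:tail}
T_{xy}\le\tau(y)\quad\text{implies}\quad\tau(x)\le T_{xy},
\end{equation}
because if $x$ is still free when $xy$ rings then it is matched at that moment. So
any walk that satisfies \eqref{eq:query} has
$\tau(x_{i-1})\le t_i<t_j\le\tau(x_j)$ for $i<j$, and its vertices are
automatically distinct.

\subsection{The two algorithms}

The \emph{local algorithm} decides whether a vertex $v$ is matched as follows. It
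goes through the edges $vu$ in order of increasing weight and calls
$\mathsf{EO}(vu,u)$ on each, until some call returns true. The procedure
$\mathsf{EO}(e,u)$ goes in the same order through the edges $uw$ that are lighter
than $e$, and calls $\mathsf{EO}(uw,w)$. It returns false as soon as one of these
calls returns true, and returns true if none does. Every call that is made returns
true if and only if its edge is in the greedy matching \cite[Section~3]{Beh}. We do
not cache answers. Caching, as in \cite{Beh}, only removes calls, so it preserves
all our upper bounds.

In \emph{Hoepman's protocol}, with lighter edges preferred, each vertex sends a
\emph{request} along its lightest edge. Whenever the edge it has requested is
dropped by the other end, it requests its lightest edge that has not been dropped.
When it holds a request on the edge that it has itself requested, it is matched: it
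sends \emph{drop} along its other remaining edges and stops. It also stops if all
its edges have been dropped. The protocol selects only edges that are lighter than
all remaining adjacent edges \cite{Hoe}, so it outputs the greedy matching. We let
all vertices start at time $0$, and let each message take one round.

\begin{lem}\label{lem:alg}
The call stacks of the local algorithm started from $v$ are the reversals of the
query paths that end at $v$. Hoepman's protocol stops after exactly $D(G)$ rounds.
\end{lem}

\begin{proof}
When the local algorithm scans the edges at a vertex $u$, it stops at the matching
edge of $u$. So it reaches an edge $f$ if and only if $T_f\le\tau(u)$ and $f$ is
lighter than the previous edge on the stack, if there is one. This is
\eqref{eq:query}.

In the protocol, call the message from $x$ to $y$ \emph{essential} if
$T_{xy}\le\tau(y)$. A vertex stops exactly when it has received all its essential
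messages. Consider an essential message from $x$ to $y$. By \eqref{eq:tail} there
are two cases. If $\tau(x)<T_{xy}$, the message is a drop, and is sent when $x$
stops. If $\tau(x)=T_{xy}$, it is a request, and is sent when all lighter edges at
$x$ have been dropped. In both cases it is sent as soon as $x$ has received its
essential messages on all edges lighter than $xy$. By induction on the weights, its
arrival time is the length of the longest query path that ends with $(x,y)$.
\end{proof}

\subsection{Pending paths}

Let $F_t=\{v:\tau(v)>t\}$ be the set of free vertices at time $t$. No edge inside
$F_t$ has rung by time $t$. We call a path $\pi=(x_0,\dots,x_k)$, with
$|\pi|=k\ge1$, \emph{pending} at time $t$ if
\begin{itemize}
\item $x_k\in F_t$ and the edge $x_{k-1}x_k$ has not yet rung, and
\item either $k=1$, or $(x_0,\dots,x_{k-1})$ is a query path whose weights are at
most $t$.
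\end{itemize}
These play the part of the dangerous paths of \cite{DMM}. At time $0$ the pending
paths are the oriented edges. The ordered list of edges that have rung is a finite
Markov chain, and it determines which paths are pending.

Let $\pi$ be pending, with last edge $(x,y)$, and put $U=U_\pi=F_t\setminus\{x\}$.
The next ring affects $\pi$ in one of three ways.
\begin{itemize}
\item[(a)] The edge $xy$ rings, at rate $1$. Then $\pi$ stops being pending and
becomes a query path; we say that it is \emph{completed}. For each neighbour
$y'\in U$ of $y$, the extension $\pi'=(\pi,y')$ becomes pending. Whether or not $x$
was free, $U_{\pi'}=U\setminus\{y\}$.
\item[(b)] An edge of $G[U]$ rings, each at rate $1$. Then both its ends leave $U$.
If one of them is $y$, then $\pi$ stops being pending and is never completed.
\item[(c)] Some other edge rings. Then $\pi$ remains pending, and $U$ can only
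shrink.
\end{itemize}
Every query path is completed by (a), and after time $0$ pending paths are created
only by (a).

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Let $S_t$ be the number of paths that begin with the given oriented edge and are
pending or completed at time $t$. Suppose that the last vertex of a pending path
$\pi$ has $b$ neighbours in $U_\pi$. Then $\pi$ increases $S_t$ by $b$ at rate $1$,
and decreases it by $1$ at rate $b$. So $S_t$ is a bounded martingale with $S_0=1$.
Once all edges have rung there are no pending paths, and the first claim follows.
Summing over oriented edges gives $\sum_k\E Q_k=n\bar d$, and the second claim
follows from Lemma~\ref{lem:alg}.
\end{proof}

\subsection{Looking ahead}

For $y\in U$, let $N_\ell(y,U)$ be the number of paths of length $\ell$ in $G[U]$
that start at $y$. Let $K_\ell(y,U)$ be the number of pairs $(\gamma,e)$ in which
$\gamma$ is such a path and $e$ is an edge of $G[U]$ with an end on $\gamma$. Thus
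$K_\ell$ is the rate at which rings of type (b) destroy these paths. The next lemma
says that where there are many paths, they are destroyed quickly.

\begin{lem}\label{lem:amgm}
Let $r>0$ and $M_\ell=r^\ell N_\ell(y,U)$. Then for every $\ell\ge0$,
\[
r^{\ell+1}K_\ell(y,U)\ge(\ell+1)M_\ell+M_{\ell+1}-1 .
\]
\end{lem}

\begin{proof}
For a path $\gamma=(y_0,\dots,y_\ell)$ with $y_0=y$, let $b_j=b_j(\gamma)$ be the
number of neighbours of $y_j$ in $U\setminus\{y_0,\dots,y_j\}$. Counting each edge
at its first end on $\gamma$, we get
\[
K_\ell=\sum_\gamma(b_0+\dots+b_\ell),\qquad\text{and also}\qquad
\sum_\gamma b_\ell=N_{\ell+1}.
\]
Let $q(\gamma)=1/(b_0\cdots b_{\ell-1})$. This is the probability that a walk from
$y$, which always steps to a uniformly random unvisited neighbour in $U$, begins
with $\gamma$. Hence $\sum_\gamma q(\gamma)\le1$. The $\ell+1$ positive numbers
$rb_0,\dots,rb_{\ell-1}$ and $r^{-\ell}q(\gamma)$ have product $1$. By the
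inequality of arithmetic and geometric means,
\[
r(b_0+\dots+b_{\ell-1})\ge\ell+1-r^{-\ell}q(\gamma).
\]
Add $rb_\ell$ to both sides, multiply by $r^\ell$, and sum over $\gamma$.
\end{proof}

(A random walk and the same inequality are used to count walks in irregular graphs
by Alon, Hoory and Linial \cite{AHL}.) All our upper bounds come from the following
estimate.

\begin{prop}\label{prop:mgf}
Let $d\ge1$. Let $G$ be a fixed graph, or a random graph independent of the
weights, in which the expected number of paths of length $\ell$ is at most
$ad^\ell$ for every $\ell\ge1$. Then for every $z>1$,
\[
\sum_{k\ge1}z^k\,\E Q_k(G)\le ez\,\Gamma(z+1)\,a\,d^{z}.
\]
\end{prop}

\begin{proof}
Put $\rho=1-1/z$ and $r=r(t)=t+1/d$. For a path $\pi$ that is pending at time $t$
and ends at $y$, write $M_\ell=r^\ell N_\ell(y,U_\pi)$, and define
\[
\phi_\pi=\sum_{\ell\ge0}\rho^\ell M_\ell,\qquad\qquad
Z_t=r^{1-z}\sum_{\pi\text{ pending}}z^{|\pi|}\phi_\pi .
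\]
These sums are finite, and $\phi_\pi\ge M_0=1$. We claim that the drift of $Z_t$ is
at most $-Z_t$.

Fix a pending path $\pi$, and write $\phi=\phi_\pi$ and $U=U_\pi$. Transition (a)
removes the term of $\pi$ at rate $1$. Summed over $\pi$, this contributes $-Z_t$
to the drift. We list the other contributions of $\pi$, each divided by
$z^{|\pi|}r^{-z}$.
\begin{itemize}
\item The growth of $r$ contributes $(1-z)\phi+\sum_\ell\rho^\ell\ell M_\ell$.
\item The paths created in (a) contribute $z\sum_\ell\rho^\ell M_{\ell+1}$. This is
because the sum of $N_\ell(y',U\setminus\{y\})$ over the neighbours $y'\in U$ of
$y$ is $N_{\ell+1}(y,U)$.
\item The transitions (b) contribute $-\sum_\ell\rho^\ell r^{\ell+1}K_\ell(y,U)$.
This includes the rings at $y$, which destroy every path from $y$ and remove the
whole term of $\pi$.
\item The transitions (c) contribute at most $0$.
\end{itemize}
We have $\sum_\ell\rho^\ell=z$ and
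$\sum_\ell\rho^\ell M_{\ell+1}=(\phi-1)/\rho$. So by Lemma~\ref{lem:amgm} the total
is at most
\[
(1-z)\phi+\sum_{\ell\ge0}\rho^\ell\bigl(1-M_\ell+(z-1)M_{\ell+1}\bigr)
=(1-z)\phi+z-\phi+z(\phi-1)=0 .
\]
This proves the claim, and it follows that $\E Z_t\le e^{-t}\,\E Z_0$.

At time $0$, a pending path followed by one of the paths counted by $N_\ell$ is
just a path of length $\ell+1$ in $G$. Therefore
\[
\E Z_0\le d^{z-1}z\sum_{\ell\ge0}(\rho/d)^\ell\,ad^{\ell+1}=z^2ad^z .
\]
Each pending path is completed at rate $1$. Since $\phi_\pi\ge1$ and $r\le1+t$,
\[
\sum_kz^k\,\E Q_k=\int_0^\infty\E\sum_{\pi\text{ pending at }t}z^{|\pi|}\,dt
\le\E Z_0\int_0^\infty(1+t)^{z-1}e^{-t}\,dt\le e\,\Gamma(z)\,\E Z_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:degree}, upper bounds]
Proposition~\ref{prop:mgf} applies with $a=n$ to any graph of maximum degree at
most $d$, and also to $G(n,d/n)$. Take $z=\alpha$. By \eqref{eq:kappa} we have
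$nd^\alpha=\alpha^\kappa$. Markov's inequality now gives, for $x\ge0$,
\begin{equation}\label{eq:upper}
\Pp\{D(G)\ge\kappa+x\}\le e\alpha\,\Gamma(\alpha+1)\,\alpha^{-x}.
\end{equation}
If $d\ge n^\epsilon$ then $\alpha$ is bounded in terms of $\epsilon$, and the upper
bounds of Theorem~\ref{thm:degree} follow. For $d=n$ we have $\alpha=\as$ and
$e\as\Gamma(\as+1)<130<(\as)^4$, which gives the tail bound of
Theorem~\ref{thm:main}. The bound on the mean follows by integration, as
$\log\as>1$.
\end{proof}

\section{Preparing for the lower bound}

In this section and the next, $\epsilon$ is fixed, $n$ is large, and
$n^\epsilon\le d\le n$. With $\alpha$ and $\kappa$ as in \eqref{eq:kappa}, we set
\[
L=\log n,\qquad\Lambda=\log d-21\log L,\qquad k=\lfloor\alpha\Lambda\rfloor,
\qquad z=k/\Lambda,\qquad\beta=\log z-1 .
\]
Then $k=\kappa-O(\log L)$, and $k\le\kappa=L/(\log\alpha-1)\le4L$. Also
$3.5\le z\le\alpha$, so $\log z\ge5/4$. Since
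$k\beta\le\alpha\Lambda(\log\alpha-1)=\Lambda L/\log d$ and $\log d\le L$, we have
\begin{equation}\label{eq:room}
\max\{k\beta,\ k/z\}\le L-21\log L .
\end{equation}

We work in $K_n$, and measure a time $t$ by its \emph{level} $u=\log(1+nt)$. The
time $t_*=(e^\Lambda-1)/n$ of level $\Lambda$ satisfies
$t_*\le\min\{d/n,L^{-21}\}$. The edges of $K_n$ with $1-e^{-T_e}\le d/n$ form a
copy of $G(n,d/n)$ whose edges are in uniformly random order. This graph contains
all edges of weight at most $t_*$, so its greedy process agrees with that of $K_n$
up to time $t_*$. It is therefore enough to find a query path of length $k$ in
$K_n$ whose levels are less than $\Lambda$.

\subsection{The probability of staying free}

A given vertex of $K_n$ is still free at a small time $s$ with probability close to
$1/(1+ns)$; see \cite{HMP} for the limiting formula. We need this for
logarithmically many vertices at once, with a small relative error.

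\begin{lem}\label{lem:free}
Let $A$ be a set of at most $10L$ vertices of $K_n$, with deadlines
$s_v\in[0,t_*]$ for $v\in A$. Let $B$ be a set of edges inside $A$, and condition
their weights to take distinct values $t_e\in(0,t_*]$. Then
\[
\Pp\{\tau(v)\ge s_v\text{ for all }v\in A\}
\le\bigl(1+O(1/L)\bigr)\prod_{v\in A}\frac1{1+ns_v}.
\]
The matching lower bound holds if $t_e\ge s_v$ whenever $v$ is an end of $e\in B$.
The error terms are uniform.
\end{lem}

\begin{proof}
Call the event $\mathcal E$. The free set is a Markov chain in which the edges of
$B$ ring at their prescribed times, and every other edge with two free ends is
matched at rate $1$. Call a transition of the latter kind \emph{forbidden} at time
$t$ if the edge has an end $v\in A$ with $t<s_v$. Let $R_t$ be the total rate of
the forbidden transitions, and let $\Pp^*$ be the law of the chain in which they
are suppressed. No forbidden transition occurs on $\mathcal E$. Comparing the
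densities of a trajectory under the two laws gives
\begin{equation}\label{eq:tilt}
\Pp(\mathcal E)=\E^*\Bigl[\mathbf 1_{\mathcal E}
\exp\Bigl(-\int_0^{t_*}R_t\,dt\Bigr)\Bigr].
\end{equation}
Under the hypothesis for the lower bound, $\Pp^*(\mathcal E)=1$. Let $Y_t$ be the
number of free vertices outside $A$. There are $O(L^2)$ edges inside $A$, so on
$\mathcal E$,
\begin{equation}\label{eq:rate}
\int_0^{t_*}R_t\,dt=\sum_{v\in A}\int_0^{s_v}Y_t\,dt+O(L^2t_*).
\end{equation}

Couple the suppressed chain with the greedy process on $K_n-A$ by using the same
rings on the edges of $K_n-A$. Let $Y^0_t$ be the number of free vertices in the
latter process. Consider the symmetric difference of the two free sets outside $A$.
If an edge of $K_n-A$ is matched in just one of the processes, then at least one of
its ends leaves this difference, and at most one enters it. At most $|A|$ edges
that meet $A$ are ever matched, and each adds at most one vertex to the difference.
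Hence $|Y_t-Y^0_t|\le|A|$.

The process $Y^0$ starts at $n'=n-|A|$ and jumps from $j$ to $j-2$ at rate
$\binom j2$. For $y\equiv n'\pmod2$ with $L^4\le y\le n'$, let $\sigma_y$ be the
time at which it reaches $y$. This is a sum of independent exponential variables
with means $2/(j(j-1))$, for $j=y+2,y+4,\dots,n'$. The sum of these means is
$1/y-1/n+O(L/y^2)$, the sum of their squares is $O(y^{-3})$, and the largest is
$O(y^{-2})$. By Bernstein's inequality, $\sigma_y$ differs from its mean by more
than $L^2y^{-3/2}$ with probability at most
$2\exp(-c\min\{L^4,L^2\sqrt y\})=2e^{-cL^4}$, where $c>0$ is a constant. So, outside
an event of probability at most $e^{-L^3}$,
\[
|\sigma_y-(1/y-1/n)|\le2L^2y^{-3/2}\qquad\text{for all such }y .
\]
Suppose that this holds, and let $t\le t_*$. Taking $y\in[L^5,L^5+2]$ shows that
$Y^0_t\ge L^5$. For $y=Y_t^0$ we have $\sigma_y\le t<\sigma_{y-2}$, and therefore
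$t+1/n=y^{-1}(1+O(L^2y^{-1/2}))$. It follows that
\[
Y^0_t=\frac n{1+nt}+O(L^2t^{-1/2}).
\]
The right-hand side of \eqref{eq:rate} is then
$\sum_v\log(1+ns_v)+O(L^3\sqrt{t_*})$, and the error is $O(1/L)$. The exceptional
event contributes at most $e^{-L^3}$ to \eqref{eq:tilt}. This is negligible, since
$\prod_v(1+ns_v)^{-1}\ge e^{-10L^2}$.
\end{proof}

\subsection{Legal paths}

Lemma~\ref{lem:free} will show that the expected number of query paths of length
$k$ below level $\Lambda$ is about $n\Lambda^k/k!$. But such paths come in
clusters. If one part of a path gains levels unusually slowly, there are many ways
to choose the rest. We exclude this at both ends.

We say that a sequence $0=u_0<u_1<\dots<u_k<\Lambda$ is \emph{legal} if, for all
$0\le i\le k$,
\begin{align}
zu_i&\le i,\label{eq:legal1}\\
z(\Lambda-u_i)&\le(k-i)\log z+15\log k.\label{eq:legal2}
\end{align}
A path of length $k$ is legal if the levels of its edges form a legal sequence.
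Let $\Omega\subset\mathbb R^k$ be the set of legal sequences, with volume
$|\Omega|$, and put
\[
\mu=n|\Omega|,\qquad W=ne^kz^{-k},\qquad\eta=k^{15}L^{-21}.
\]
The first of the next two lemmas says that legality costs little.

\begin{lem}\label{lem:volume}
We have $\mu\ge W/(2k^2)$.
\end{lem}

\begin{proof}
Let $u_1<\dots<u_k$ be the order statistics of $k$ independent uniform points of
$(0,\Lambda)$. For \eqref{eq:legal1} we use the classical rotation argument (see
Spitzer \cite{Spi}). Subtract $\Lambda/(k+1)$ from each of the $k+1$ spacings. The
resulting numbers are exchangeable and have sum $0$. If we rotate them so as to
start just after a largest partial sum, all partial sums become nonpositive. Hence,
with probability at least $1/(k+1)$, we have $u_i\le i\Lambda/(k+1)\le i/z$ for all
$i$.

Let $x$ be the right-hand side of \eqref{eq:legal2}. If \eqref{eq:legal2} fails at
$i$, then $x<k$ and at most $k-i$ of the points lie in $(\Lambda-x/z,\Lambda)$. The
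number $\xi$ of points in this interval is binomial with parameters $k$ and $x/k$.
As $1-e^{-1/4}>1/5$ and $\log z\ge5/4$,
\[
\Pp\{\xi\le k-i\}\le e^{(k-i)/4}\,\E e^{-\xi/4}\le e^{(k-i)/4-x/5}\le k^{-3}.
\]
So the sequence is legal with probability at least
$1/(k+1)-(k+1)k^{-3}\ge1/(2k)$. For large $k$ we have $k!\le k(k/e)^k$, and
therefore
\[
|\Omega|\ge\frac{\Lambda^k}{2k\cdot k!}\ge\frac{e^kz^{-k}}{2k^2}.\qedhere
\]
\end{proof}

The second lemma will give a small factor for every piece that two paths share.

\begin{lem}\label{lem:legal}
If $u$ is legal, then for all $0\le i\le j\le k$,
\[
\frac{e^{u_i}}n\le\eta\,z^{-(j-i)}e^{z(u_j-u_i)} .
\]
\end{lem}

\begin{proof}
By \eqref{eq:legal1}, $z^{-i}e^{(z+1)u_i}\le e^{i/z-i\beta}$. By \eqref{eq:legal2}
at $j$, and since $z\Lambda=k$, we have $z^je^{-zu_j}\le k^{15}e^{k\beta}$.
Multiplying these gives
\[
e^{u_i}z^{j-i}e^{-z(u_j-u_i)}\le k^{15}\exp\bigl(i/z+(k-i)\beta\bigr).
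\]
The exponent is a convex combination of $k/z$ and $k\beta$. By \eqref{eq:room}, the
right-hand side is at most $\eta n$.
\end{proof}

\section{Counting pairs of legal paths}

Let $X$ be the number of legal query paths of length $k$ in $K_n$.

\begin{lem}\label{lem:moments}
We have $\E X=(1+O(1/L))\mu$ and $\E X^2\le(1+O(1/L))\mu^2$.
\end{lem}

\begin{proof}
On $(0,\Lambda)$, the level of an edge has a density that lies between
$e^{-t_*}e^u/n$ and $e^u/n$. Fix a path $P=(x_0,\dots,x_k)$ and condition on its
levels $u\in\Omega$. Give $x_0$ the deadline $0$, and give $x_i$ the weight of
$x_{i-1}x_i$ as its deadline. Both halves of Lemma~\ref{lem:free} apply, so $P$ is
a query path with conditional probability $(1+O(1/L))\prod_ie^{-u_i}$. The factors
$e^{\pm u_i}$ cancel, and $P$ is counted by $X$ with probability
$(1+O(1/L))n^{-k}|\Omega|$. There are $(1+O(k^2/n))n^{k+1}$ paths, which gives the
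first claim.

Now let $P'=(y_0,\dots,y_k)$ be a second path, possibly equal to $P$, with levels
$w_1,\dots,w_k$ and $w_0=0$. Call an index $h\in\{1,\dots,k\}$ \emph{shared} if
$y_{h-1}y_h$ is an edge of $P$, and \emph{new} otherwise. We condition on the
levels of the edges of both paths and apply the upper bound of
Lemma~\ref{lem:free}. The vertices of $P$ take their deadlines from $P$, and the
other vertices of $P'$ take theirs from $P'$. This gives
\begin{equation}\label{eq:second}
\E X^2\le\bigl(1+O(1/L)\bigr)\sum_Pn^{-k}\int_\Omega\ \sum_{P'}I(P')\,du,
\end{equation}
where
\[
I(P')=\int\mathbf 1_{\{w\in\Omega\}}\prod_{h:\,y_h\notin P}e^{-w_h}
\prod_{h\text{ new}}\frac{e^{w_h}}n\,dw_h .
\]
Here $w_h$ is determined by $u$ when $h$ is shared. We fix $P$ and $u$, and show
that $\sum_{P'}I(P')\le(1+O(1/L))\mu$. By \eqref{eq:second}, this proves the second
claim.

If $P'$ has no vertex in common with $P$, then $I(P')=n^{-k}|\Omega|$. These paths
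contribute at most $\mu$.

For the other paths, split the set $\{h:y_h\in P\}$ into \emph{runs}. A run is a
maximal interval $[i,j]$ in this set such that $i+1,\dots,j$ are all shared; it may
consist of a single index. The \emph{pattern} of $P'$ records its runs and the
vertices $y_h$ in them. A run and its vertices are determined by $i$, $j$, the
vertex $y_i$ and a direction along $P$. So there are at most $(2(k+1)^3)^c$
patterns with $c$ runs.

Fix a pattern with $c\ge1$ runs, and sum over the vertices outside $P$, with at
most $n$ choices for each. An index $h\ge1$ outside the runs is new, and
contributes $n\cdot e^{-w_h}\cdot e^{w_h}n^{-1}\,dw_h=dw_h$. An index $i\ge1$ that
starts a run is also new, and contributes $(e^{w_i}/n)\,dw_i$. The index $0$
contributes $n$ if it is outside the runs, and $1=n\cdot e^{w_0}/n$ if it starts
one. The sum of $I(P')$ over the paths with this pattern is therefore at most
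\[
n\int\mathbf 1_{\{w\in\Omega\}}\prod_{\text{runs }[i,j]}\frac{e^{w_i}}n
\prod_{h\text{ new}}dw_h .
\]
We apply Lemma~\ref{lem:legal} to each run, and bound this by
\begin{align*}
&n\eta^c\int\mathbf 1_{\{w\in\Omega\}}
\prod_{h\text{ shared}}z^{-1}e^{z(w_h-w_{h-1})}\prod_{h\text{ new}}dw_h\\
&\qquad=n\eta^cz^{-k}\int\mathbf 1_{\{w\in\Omega\}}\,e^{zw_k}
\prod_{h\text{ new}}ze^{-z(w_h-w_{h-1})}\,dw_h\ \le\ \eta^cW .
\end{align*}
For the last step, use $zw_k\le k$, keep only the constraints $w_h>w_{h-1}$ for new
$h$, and integrate in order of decreasing $h$. Each of these integrals equals $1$.

Since $k\le4L$, we have $2(k+1)^3\eta=O(L^{-3})$. So the paths that meet $P$
contribute at most
\[
W\sum_{c\ge1}\bigl(2(k+1)^3\eta\bigr)^c=O(W/L^3),
\]
and this is $O(\mu/L)$ by Lemma~\ref{lem:volume}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:degree}, lower bounds]
By Lemma~\ref{lem:moments} and Chebyshev's inequality, $\Pp\{X=0\}=O(1/L)$. Hence
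$G(n,d/n)$ has depth at least $k=\kappa-O(\log\log n)$ with probability
$1-O(1/\log n)$. As $k\le4\log n$, its expected depth is also at least
$\kappa-O(\log\log n)$. The case $d=n$ completes the proof of
Theorem~\ref{thm:main}.

It remains to find a slow graph of maximum degree at most $d$. Apply the result
just proved with $d/2$ and $\epsilon/2$ in place of $d$ and $\epsilon$. Since
$\alpha(n,d)$ decreases in $d$, we have $\kappa(n,d/2)\ge\kappa(n,d)-O(1)$. By
Chernoff's bound, $G(n,d/(2n))$ has a vertex of degree greater than $d$ with
probability $o(1/n)$, and the depth is always less than $n$. So some graph $G$ of
maximum degree at most $d$ has $\E D(G)\ge\kappa-O(\log\log n)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that, up to a term $O(\log\log n)$, no graph on $n$ vertices has
greater expected depth than $K_n$. To first order, the complete graph is also the
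slowest graph with a given number of edges. This follows from
Theorem~\ref{thm:main} and the next bound.

\begin{cor}
Uniformly over graphs $G$ with $m$ edges, $D(G)\le(\as/2+o(1))\log m$ with
probability $1-o(1)$ as $m\to\infty$.
\end{cor}

\begin{proof}
Let $s=\sqrt{(\log m)/m}$ and $d=2\sqrt{m\log m}$, and let $j$ be an odd integer
with $j\sim2\log m/\log\log m$. A path of length $j$ is determined by its oriented
edges in odd positions, so there are at most $(2m)^{(j+1)/2}$ such paths. The
expected number of them whose weights are increasing and at most $s$ is at most
$(2m)^{(j+1)/2}s^j/j!=m^{-1/2+o(1)}$. If there is none, then
$D(G)\le j+D(G[F_s])$. Indeed, if $t_i$ is the first weight of a query path that
exceeds $s$, then $x_i,\dots,x_k$ lie in $F_s$ and satisfy \eqref{eq:query} in
$G[F_s]$.

We next use the usual degree reduction \cite{BFS}. A free vertex is matched at a
rate equal to its number of free neighbours, and this number never increases. So a
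given vertex has degree at least $d$ in $G[F_s]$ with probability at most
$e^{-ds}=m^{-2}$. At most $2m$ vertices are not isolated. With probability
$1-o(1)$, then, $G[F_s]$ has at most $2md^{\ell-1}\le d\cdot d^\ell$ paths of each
length $\ell$. Given the process up to time $s$, the weights in $G[F_s]$, less $s$,
are again independent exponentials. Proposition~\ref{prop:mgf}, with $a=d$ and
$z=\as$, shows that $D(G[F_s])\le\as\log d+\log\log m$ with probability $1-o(1)$.
\end{proof}

Our results also apply to the parallel algorithm of \cite{BFS}. In each phase it
selects all edges that are lighter than every remaining adjacent edge, and deletes
their ends. Its number $J(G)$ of phases satisfies
\[
(D(G)-1)/2\le J(G)\le D(G).
\]
The first inequality is due to Behnezhad \cite{Beh}. For the second, we check by
induction that each end of an edge $e$ selected in phase $j$ is the last vertex of
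a query path of length at least $j$. For $j=1$, take $e$ itself. For $j>1$, some
lighter edge $xy$ with $y\in e$ was deleted because $x$ was matched in phase $j-1$.
A query path ending at $x$ extends along $xy$, and then along $e$.

The worst-case expected number of phases therefore lies between
$(\as/2-o(1))\log n$ and $\as\log n+5$. We do not determine the sharp constant for
$J$, nor for the independent set algorithms of \cite{FN,MS}. Lemma~\ref{lem:amgm}
uses the fact that the continuations available at different vertices of a path are
different edges. For independent sets the continuations are vertices, and one
vertex may be adjacent to many vertices of the path, so the lemma does not carry
over directly.

\end{document}
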